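\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\w}{\mathfrak w}
\newcommand{\kk}{\mathfrak k}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ppart}{(\!(t)\!)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
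\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A converse theorem for Gaudin models with irregular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for Hamiltonians of Gaudin type, Liouville integrability implies the classical Yang--Baxter equation. Let $\g$ be any simple Lie algebra. Consider a Hamiltonian of degree at most two on the dual space of $\g[[t]]$, whose leading term under loop rotation is the rational Gaudin Hamiltonian $\frac12\Res t^k(S,S)$, $k\geq3$. The other terms are arbitrary anisotropic couplings and external fields. We show that there are only two possibilities. Either the number of commuting integrals that it lacks on the dual space of $\g[[t]]/t^m$ grows linearly with $m$, or it is the Gaudin Hamiltonian of a classical $r$-matrix. In particular, integrability alone produces the Lax operator. We derive the same conclusion for families of spin systems with two-body interactions.
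\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many of the known integrable systems attached to a simple Lie algebra $\g$ are built from its loop algebra. The basic example is the Gaudin model \cite{G}, a system of spins placed at points of the projective line. Feigin, Frenkel and Toledano Laredo \cite{FFTL} allowed singularities of any order at these points, and obtained a universal commutative algebra of Hamiltonians. In the case of one point, its classical limit is generated by the coefficients of the invariant polynomials of the series
$$
S(t)=\sum_{n\geq0}S_nt^{-n-1},\qquad S_n\in\g .
$$
These functions restrict to commuting Hamiltonians on the dual space of $\g_m=\g[[t]]/t^m\g[[t]]$, for all $m$ at once. The quadratic ones are
$$
H_k=\frac12\Res t^k(S,S)\,dt=\frac12\sum_{a+b=k-1}(S_a,S_b).
$$

\subsection{Gaudin models and $r$-matrices}

This construction has anisotropic versions. Take a Lie subalgebra $\w\subset\g\ppart$ complementary to $\g[[t]]$ and a character $\chi$ of $\w$. The Adler--Kostant--Symes scheme (see \cite{RS}) attaches to them a Lax operator $L(t)$ with polar part $S(t)$, whose spectral invariants commute. To give $\w$ is the same as to give a solution $r(t,u)$, not necessarily skew-symmetric, of the classical Yang--Baxter equation (see Section \ref{gaudin}). The rational, trigonometric and elliptic models \cite{BD} and the models of Skrypnyk \cite{Sk} all arise in this way.

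Thus, the Yang--Baxter equation is a sufficient condition for integrability. It is natural to ask whether it is also necessary:

\medskip

\noindent{\em Does an integrable Hamiltonian on $\g[[t]]^*$ have to come from an $r$-matrix?}

\medskip

The definition of integrability gives no obvious reason for this. It asserts the existence of some commuting functions on $\g_m^*$. They may have any degree, and they need not be compatible for different $m$.

\subsection{The converse theorem}

Give $S_n$ the weight $n$. Fix $k\geq3$ and consider any formal sum
\begin{equation}\label{adm}
H=H_k+(\text{linear and quadratic terms of weight}\geq k).
\end{equation}
No symmetry is assumed for the additional terms. The restriction of $H$ to each $\g_m^*$ is a polynomial. Its {\em defect} $d_m(H)$ is the number of commuting rational integrals that it lacks in order to be Liouville integrable. Our main result, Theorem \ref{main}, states that exactly one of the following holds.
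\begin{enumerate}
\item We have $H=\frac12\Res\varphi(t)(L,L)\,dt$, where $L$ is the Lax operator of a pair $(\w,\chi)$ and $\varphi\in\C[[t]]$. In this case $d_m(H)$ is at most the number of positive roots of $\g$.
\item There is $c>0$ such that $d_m(H)\geq cm$ for all large $m$.
\end{enumerate}

So if $H$ is Liouville integrable for infinitely many $m$, then it comes from a solution of the Yang--Baxter equation. Every pair $(\w,\chi)$ has Hamiltonians of the form \eqref{adm}, for every $k$. Hence the theorem characterizes the whole class of these Gaudin models by their dynamics. By the work of Cherednik \cite{Ch} and Abedin \cite{Ab}, the subalgebras $\w$ come from sheaves of Lie algebras on curves of geometric genus zero or one. Such a curve is therefore hidden in every integrable series \eqref{adm}.

Irregular singularities arise when spins collide. For this reason the theorem also applies to families of Hamiltonians
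$$
\frac12\sum_{i,l=1}^N\big(J(u_i,u_l),x_i\otimes x_l\big)+\sum_{i=1}^N(B(u_i),x_i)
$$
of $N$ ordinary spins $x_i\in\g$ (Corollary \ref{spins}).

The result has two limitations. First, it concerns a Hamiltonian on all the spaces $\g_m^*$ together, and does not classify integrable Hamiltonians for a fixed $m$. Second, it assumes the leading term $H_k$, $k\geq3$, and we do not treat other leading terms. Note that every quadratic function of $S_0$ has bounded defect, whatever Euler top it defines. So with no assumption on the leading term the defect carries much less information.

\subsection{Earlier work and the idea of the proof}

Babelon and Viallet \cite{BV} showed that a Lax matrix with commuting eigenvalues has an $r$-matrix. There the Lax matrix is given, and the $r$-matrix may depend on the point of the phase space. Adler and van Moerbeke \cite{AM} and Haine \cite{Ha} characterized the Manakov tops among generic diagonal tops on $\mathfrak{so}_n$, under the stronger assumption of algebraic integrability. Necessary conditions for Liouville integrability on $\mathfrak{so}_4$ were found by Veselov \cite{Ve}.

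The first step of our proof uses the method of Ziglin \cite{Zi} and Morales-Ruiz--Ramis \cite{MR}. The normal variational equation of $\g_m^*\subset\g_{m+p}^*$ has the form of a Lax equation. If the defect is small, then its differential Galois group is commutative. This gives a Lax operator which depends rationally, and possibly in a complicated way, on $S$.

The main problem is to replace it by one which is affine in $S$. We do this one weight at a time. The obstruction is a quadratic map, which we test on the solitons of the rational model, obtained by the dressing method of \cite{ZSh}. A residue computation shows that its coefficients vanish on certain resonant hypersurfaces. Conditions of this kind go back to Poincar\'e, and were used for wave equations by Zakharov and Schulman \cite{ZSc}. We show that here they are also sufficient, once conservation of energy is taken into account.

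\subsection{Plan of the paper}

In Section \ref{setup} we define the generalized Gaudin Hamiltonians and state the main theorem. In Section \ref{horizontal} we construct the rational Lax operator. The resonance conditions are derived in Section \ref{solitons}, and used in Section \ref{lax} to construct the affine Lax operator. In Section \ref{cybe} we prove the Yang--Baxter equation and consider spin systems.

\section{Generalized Gaudin Hamiltonians}\label{setup}

In this section we fix notation, recall the Adler--Kostant--Symes construction, and state its converse.

\subsection{Phase spaces}

Let $\g$ be a complex simple Lie algebra of rank $\ell$, with a non-zero invariant inner product $(\cdot,\cdot)$ and adjoint group $G$. Set $b=(\dim\g+\ell)/2$. Let $P_1,\ldots,P_\ell$ be homogeneous generators of the algebra of invariant polynomials. Their gradients $\nabla P_i(x)$ form a basis of the centralizer $\g_x$ of any regular $x$ \cite{K1}.

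For $A\in\g\ppart$ we write $A_-$ for the polar part and $A_+$ for the regular part. We put $\lan A,B\ran=\Res(A,B)$, omitting $dt$ from now on. This pairing identifies $\g[[t]]$ with the dual space of $X=t^{-1}\g[t^{-1}]$. It identifies $\g_m^*$ with
$$
X_m=\Big\{S=\sum_{n=0}^{m-1}S_nt^{-n-1}\Big\}\subset X .
$$
A function $f$ on $X$ which is polynomial on each $X_m$ has a differential $df(S)\in\g[[t]]$. The Poisson bracket is $\{f,f'\}=\lan S,[df,df']\ran$. Each $X_m$ is a Poisson subvariety. Its generic symplectic leaves have dimension $m(\dim\g-\ell)$ \cite{RT}, so a Poisson commutative subfield of $\C(X_m)$ has transcendence degree at most $mb$.

\begin{definition}
A {\em Hamiltonian} is a function $H$ on $X$ whose restriction to each $X_m$ is a polynomial of degree at most two. Its {\em defect} $d_m(H)$ is $mb$ minus the largest transcendence degree of a Poisson commutative subfield of $\C(X_m)$ containing $H$.
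\end{definition}

Thus, $d_m(H)=0$ means that $H$ is Liouville integrable on $X_m$ by rational functions. We denote by $\pa$ the Hamiltonian vector field of $H$, and set
$$
M=dH,\qquad D=\pa-\ad M .
$$
The equation of motion is $\pa S=[M,S]_-$.

\subsection{Weights and spins}

We give weight $n$ to the coordinates of $S_n$, and weight $1$ to $t$. So $S(t)$ is homogeneous of weight $-1$. We fix $k\geq3$, and call $H$ {\em admissible} if it has the form \eqref{adm}. The objects attached to $H_k$ are denoted by $\pa_0,M_0,D_0$. They have weight $k-1$, and for admissible $H$ they are the leading terms of $\pa,M,D$. We have
$$
M_0=(t^kS)_+,\qquad \pa_0S=[M_0,S].
$$
In particular, $\pa_0$ vanishes at every $S$ with values in a Cartan subalgebra.

A {\em regular map} is a map $Q:X\to\g[[t]]$ whose Taylor coefficients are Hamiltonians. If $Q$ is homogeneous for the weight, then it is a polynomial in $t$ and in finitely many $S_n$. We write $Q(z;S)$ for its value at $t=z$.

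For $x\in\g$ and $u\in\C$, the {\em spin} $x$ at the point $u$ is the series
$$
x_u=\frac{x}{t-u}=\sum_{n\geq0}u^nx\,t^{-n-1}.
$$
A polynomial in finitely many $S_n$ may be evaluated on sums $S=\sum_i(x_i)_{u_i}$, and is determined by these values. Set $j(u,v)=(u^k-v^k)/(u-v)$. For such $S$ we have
\begin{equation}\label{spinform}
M_0(z;S)=\sum_ij(z,u_i)x_i,\qquad \pa_0x_i=\sum_lj(u_i,u_l)[x_l,x_i].
\end{equation}

\subsection{The Gaudin Hamiltonians of an $r$-matrix}\label{gaudin}

Let $\w$ be a subspace with $\g\ppart=\g[[t]]\oplus\w$, and $\chi$ a linear functional on $\w$. For $A\in X$, let $\widehat A$ be the element of $\w$ with polar part $A$. For $S\in X$ there is a unique $L=L(S)\in\g\ppart$ such that
$$
L_-=S,\qquad \lan L,\widehat A\ran=\chi(\widehat A)\quad\text{for all }A\in X .
$$
Every affine map $L:X\to\g\ppart$ with $L_-=S$ arises in this way. Indeed, if $L=S+RS+L(0)$, then we put $\widehat A=A-R^*A$, where $R^*:X\to\g[[t]]$ is the adjoint of $R$, and $\chi=\lan L(0),\cdot\ran$.

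Consider the spectral invariants $f=\Res\varphi P(L)$, where $\varphi\in\C\ppart$ and $P$ is an invariant polynomial. The element $A_f=\varphi\nabla P(L)$ commutes with $L$, and $df$ is its projection to $\g[[t]]$ along $\w$. Therefore
\begin{equation}\label{aks}
\{f,f'\}=\Theta\big((A_f)_-,(A_{f'})_-;S\big),\qquad\text{where}\quad
\Theta(A,B;S)=\lan L(S),[\widehat A,\widehat B]\ran .
\end{equation}
The annihilator of $(1+R)X$ is $\w$. So $\Theta=0$ if and only if $\w$ is a Lie subalgebra and $\chi$ is a character.

Choose dual bases $\{I_a\},\{I^a\}$ of $\g$, and put $\Omega=\sum I_a\otimes I^a$ and
$$
r(t,u)=\sum_{a}\sum_{n\geq0}\widehat{I_at^{-n-1}}\otimes I^au^n\ \in\ \frac{\Omega}{t-u}+(\g\otimes\g)[[t,u]].
$$
Then $\w$ is a subalgebra if and only if $r$ satisfies the classical Yang--Baxter equation in its non-skew-symmetric form (see \cite{Sk,Ab}):
\begin{equation}\label{YB}
[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{32},r^{13}]=0,\qquad r^{il}=r^{il}(t_i,t_l).
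\end{equation}

\begin{definition}
A {\em generalized Gaudin Hamiltonian} is a function $\frac12\Res\varphi(L,L)$, where $\varphi\in t^k+t^{k+1}\C[[t]]$ and $L$ is attached to a subalgebra $\w$ and a character $\chi$.
\end{definition}

\begin{prop}\label{easy}
A generalized Gaudin Hamiltonian $H$ is admissible, and $d_m(H)\leq b-\ell$ for all $m$.
\end{prop}

\begin{proof}
The first statement holds because $L-S$ has weight $\geq0$. By \eqref{aks}, the coefficients of the series $P_i(L)$ commute with each other and with $H$. Their leading terms are the coefficients of the $P_i(S)$. Exactly $(m-1)b+\ell$ of the latter are non-zero on $X_m$, and these are algebraically independent by \cite[Lemma 3.3]{FFTL}.
\end{proof}

Now we state the converse.

\begin{thm}\label{main}
Let $H$ be an admissible Hamiltonian. The following are equivalent:
\begin{enumerate}
\item $\liminf_{m\to\infty}d_m(H)/m=0$;
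\item $d_m(H)\leq b-\ell$ for all $m$;
\item $H$ is a generalized Gaudin Hamiltonian.
\end{enumerate}
\end{thm}

It remains to prove that (1) implies (3). This takes up Sections \ref{horizontal}--\ref{cybe}.

\subsection{Recollections on invariants}

We will use the following known facts. Here $\h$ denotes a Cartan subalgebra.

\begin{lem}\label{facts}\

{\em (a)} If $q:\g\to\g$ is polynomial and $(q(x),\g_x)=0$ for all regular semi-simple $x$, then $q(x)=[x,R(x)]$ for a polynomial map $R$.

{\em (b)} If $A\in\End\g$ and $[x,Ax]=0$ for all $x$, then $A$ is a scalar.

{\em (c)} A bilinear map on $\g\times\g$ which vanishes on $\h\times\h$ for every $\h$ factors through the bracket.

{\em (d)} Let $v:\h\to\h$ be a polynomial map such that $\al(y)$ divides $\al(v(y))$ for each root $\al$. Then $v$ is a combination of the $\nabla P_i$ with polynomial coefficients. The same holds if $v$ depends polynomially on parameters.
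\end{lem}

Part (a) is a theorem of Dixmier \cite{Di}. For (b), write $Ax=\sum f_i(x)\nabla P_i(x)$ on the regular set. Its complement has codimension three, so the $f_i$ are polynomials, and we compare degrees. For (c), the kernel of the bracket is spanned by the $x\otimes y$ with $[x,y]=0$ \cite{K2}, and $G\cdot(\h\times\h)$ is dense in the variety of such pairs \cite{Ri}. Part (d) is Saito's description of the logarithmic vector fields of a reflection arrangement; see \cite[Ch.~6]{OT}.

\section{Integrability and horizontal sections}\label{horizontal}

In this section $H$ is admissible. We fix $m$, and write $F=\C(X_m)$ and $x=S_{m-1}$. Our goal is to solve the Lax equation $DY=0$ over $F$.

\subsection{Frequencies at an equilibrium}

We say {\em very general} for ``outside a countable union of proper subvarieties''.

\begin{lem}\label{nonres}
Let $m$ be large and let $S^\circ\in X_m$ be a very general $\h$-valued point. Then the linearization of $\pa_0$ at $S^\circ$ is diagonalizable. If $\nu$ is a root or a difference of two distinct roots, then $\nu(M_0(0;S^\circ))$ is not an integral combination of its eigenvalues.
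\end{lem}

\begin{proof}
Put $s=\al(S^\circ)$ and $p=(t^ks)_+$. The linearization kills the $\h$-valued vectors, and sends $fe_\al$ to $(pf-(t^kf)_+s)e_\al$. So $f=s$ has eigenvalue $0$. For each of the $m-1$ zeros $\la$ of $s$, the vector $f=s/(t-\la)$ has eigenvalue $p(\la)$. These vectors form a basis.

The sum $\sum_\la p(\la)$ is the coefficient of $t^{-1}$ in the expansion of $p\cdot(m/t+s'/s)$ at infinity. Since $p=t^ks+O(t^{-1})$, it equals $(m-k)p(0)$.

A relation of the forbidden kind at a very general point holds identically, as a relation between algebraic functions of $S^\circ$. Let us average it over the Galois group, which is transitive on the zeros of each $\al(S^\circ)$. We find that $(m-1)\nu$ is divisible by $m-k$ in the root lattice. Then so is $(k-1)\nu$, and this is impossible for large $m$.
\end{proof}

From now on $m$ is large in this sense. Consider the connections
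$$
\delta=\pa-\ad M(0),\qquad \delta_0=\pa_0-\ad M_0(0)
$$
on $\g\otimes F$. The equation of motion gives $\delta x=\delta_0x=0$. So they preserve $\g_x$ and $\g_x^\perp$. Let $F'$ be the Galois extension of $F$ obtained by pulling back $\h\to\h/W$ along $x$. Its Galois group is the Weyl group $W$. Over $F'$ the space $\g_x^\perp$ is a sum of root lines, each preserved by $\delta$ and $\delta_0$.

\begin{cor}\label{lines}\

{\em (1)} For both $\delta$ and $\delta_0$, the root lines are non-trivial and pairwise non-isomorphic differential modules over $F'$. In particular, $\delta$ and $\delta_0$ are injective on $\g_x^\perp$.

{\em (2)} If $v\in\g_x^\perp$ and $\delta_0v$ is regular at $S^\circ$, then $v$ is regular at $S^\circ$.
\end{cor}

\begin{proof}
The covering is \'etale at $S^\circ$. Suppose that a root line, or the ratio of two, has a non-zero $\delta_0$-horizontal section over the fraction field of the completed local ring at $S^\circ$. Its initial form is a rational eigenfunction of the linearization of $\pa_0$, with eigenvalue $\nu(M_0(0;S^\circ))$. This contradicts Lemma \ref{nonres}, and proves (1) for $\delta_0$.

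The substitution $S_n\mapsto\epsilon^nS_n$ lifts to the covering. It expands any rational section in a Laurent series in $\epsilon$, that is, in components of increasing weight. The leading term of a $\delta$-horizontal section is $\delta_0$-horizontal. This proves (1) for $\delta$.

By Lemma \ref{nonres}, $\delta_0$ is bijective on formal sections of $\g_x^\perp$ at $S^\circ$. We have just seen that it is injective over the fraction field. So in (2) the rational section $v$ is a formal power series, and hence is regular.
\end{proof}

\subsection{The differential Galois group}

\begin{prop}\label{galois}
Suppose that $\liminf d_n(H)/n=0$. Then there is a unique $Y\in\g\otimes F[[t]]$ such that
$$
DY=0,\qquad Y(0)=x,\qquad P_i(Y)=P_i(x),\quad i=1,\ldots,\ell .
$$
\end{prop}

\begin{proof}
The last condition determines the $\g_x$-component of each Taylor coefficient of $Y$ from the previous coefficients. The equation $DY=0$ determines the $\g_x^\perp$-component, by Corollary \ref{lines}. So a solution modulo $t^p$ is unique, and it is enough to find one for each $p$.

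Let $E$ be obtained from $F$ by adjoining an algebraic closure $C$ of its field of $\pa$-constants. The $P_i(x)$ are constants, so $F'\subset E$. Corollary \ref{lines},(1) remains true after this extension of constants. Hence solutions over $E$ are unique as well, and are automatically defined over $F$.

Let $\Gamma_p\subset G(C[t]/t^p)$ be the differential Galois group \cite{PS} of $D$ on $\g_p\otimes E$. Since $x$ is horizontal, $\Gamma_1$ fixes a regular semi-simple element, and lies in its centralizer $T$. The roots restrict to distinct non-trivial characters of $\Gamma_1$. The kernel $U$ of $\Gamma_p\to\Gamma_1$ is unipotent. After a conjugation we may assume that $\Gamma_p=\Gamma_1\ltimes U$, with $\Gamma_1$ consisting of constant loops. Then $\Lie U$ is the sum of its intersections with $\Lie T\otimes C[t]/t^p$ and with the root spaces tensored with $C[t]/t^p$. If the latter intersections are zero, then $\Gamma_p\subset T(C[t]/t^p)$ fixes our regular element, and we obtain $Y$ modulo $t^p$.

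Suppose that this fails for some $p$. We will show that the defect grows linearly. The subspace $\Lie\Gamma_p$ of the space of solutions corresponds to a $D$-stable Lie subalgebra $\kk_p\subset\g_p\otimes E$. By the uniqueness of Picard--Vessiot extensions, $\kk_p$ is stable under $\Gal(E/F)$. By assumption, there are $q\geq1$ and a root $\al$ such that $\kk_{q+1}$ contains $e_\al t^q$. Since $\Gal(E/F)$ surjects onto $W$, it contains $e_{-\al}t^q$ as well. The maps $\kk_p\to\kk_{q+1}$ are surjective. Taking commutators, we find that
\begin{equation}\label{odd}
\kk_p\text{ contains elements }e_{\pm\al}t^{iq}+O(t^{iq+1})\text{ for all odd }i>0\text{ with }iq<p.
\end{equation}

Below $O(1)$ denotes a quantity bounded independently of $p$. Let $K\subset\C(X_{m+p})$ be a commutative subfield containing $H$, of transcendence degree $(m+p)b-d$, where $d=d_{m+p}(H)$. Take $y=(t^mS)_-\in X_p$ as normal coordinates to $X_m\subset X_{m+p}$. Each $f\in K$ has an initial form $f_0\in F(X_p)$, its part of lowest degree in $y$. By Ziglin's lemma \cite{Zi}, the initial forms generate a field of the same transcendence degree over $\C$ as $K$. Their differentials in $y$ therefore span a subspace $V\subset\g_p\otimes E(X_p)$ with
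$$
\dim V\geq pb-d-O(1).
$$

The term of lowest possible degree in the equation $\{f,f'\}=0$ shows that $V$ is isotropic for the form
$$
B(a,a')=\lan y,t^m[a,a']\ran .
$$
This form has rank $(p-m)(\dim\g-\ell)$, so its kernel has dimension $p\ell+O(1)$. Hence
\begin{equation}\label{upper}
\rk B|_{V^\perp}\leq p(\dim\g-\ell)-2(pb-d-p\ell)+O(1)=2d+O(1).
\end{equation}
Next, each $f_0$ is a first integral of the linear system $\pa y=[M,y]_-$ over $F$. Such an integral is invariant under the Galois group \cite{MR}, so $\lan y,[a,df_0]\ran=0$ for $a\in\kk_p$. Thus, $V^\perp$ contains all $a$ with $t^ma\in\kk_p$.

Let $N$ be the largest integer with $2Nq-m<p$. For odd $i$ with $m\leq iq\leq2Nq-m$, choose $a_i^\pm$ so that $t^ma_i^\pm$ are the elements \eqref{odd}. At the point $y=\check\al\,t^{m-2Nq-1}$, the number $B(a_i^+,a_{i'}^-)$ is zero for $i+i'>2N$ and non-zero for $i+i'=2N$. So this square matrix is invertible, at this point and hence at the generic point. Its size is $p/2q-O(1)$. By \eqref{upper}, we get $d_{m+p}(H)\geq p/4q-O(1)$, contrary to the assumption.
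\end{proof}

\subsection{The leading obstruction}

For $H_k$ the element $t^mS$ is horizontal. So the solution $Y^0$ of the equations of Proposition \ref{galois} for $D_0$ exists and is explicit. If $t^mS=\Ad_gh(t)$, with $g\in G[[t]]$ and $h\in\h[[t]]$, then $Y^0=\Ad_gh(0)$.

\begin{definition}
A homogeneous regular map $Q$ is {\em rationally exact} if for every large $m$ there is $Z\in\g\otimes F[[t]]$ such that
\begin{equation}\label{Z}
D_0Z=t^m[Y^0,Q],
\end{equation}
and such that, for every $\h$, the coefficients of $Z$ are regular at very general $\h$-valued points.
\end{definition}

For example, $D_0\La$ is rationally exact for any homogeneous affine regular map $\La$, with $Z=t^m[Y^0,\La]$.

\begin{prop}\label{obstruction}
Suppose that $\liminf d_n(H)/n=0$. Let $L:X\to\g\ppart$ be affine, with $L_-=S$. Then $DL$ is a regular map, and its component $Q$ of lowest weight is rationally exact.
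\end{prop}

\begin{proof}
The polar part of $DL$ is $\pa S-[M,S]_-=0$.

Let $Y$ be as in Proposition \ref{galois}. We claim that all its terms have weight $\geq m-1$. This follows by induction on the power of $t$ from the recursion which proved uniqueness. For the $\g_x$-components we use that the equations $P_i(Y)=P_i(x)$ are homogeneous. For the $\g_x^\perp$-components we use that the leading term $\delta_0$ of $\delta$ is injective. By uniqueness, the component of weight $m-1$ is $Y^0$.

Put $\widetilde Z=[Y,t^mL]$. Then
$$
D\widetilde Z=t^m[Y,DL],\qquad(\widetilde Z,\nabla P_i(Y))=0 .
$$
Let us work modulo $t^p$. The leading term of $\widetilde Z$ is orthogonal to the $\nabla P_i(Y^0)$. The operator $D_0$ is injective on such elements, because their first non-zero Taylor coefficient lies in $\g_x^\perp$. So $\widetilde Z$ has no terms of weight lower than that required of $Z$ in \eqref{Z}, and its component $Z$ of this weight satisfies \eqref{Z}. This holds for all $p$.

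Regularity follows by induction on the power of $t$. For the $\g_x$-components we use $(Z,\nabla P_i(Y^0))=0$, and for the $\g_x^\perp$-components we use Corollary \ref{lines},(2).
\end{proof}

\section{Solitons and resonances}\label{solitons}

In this section we restrict equation \eqref{Z} to explicit invariant surfaces of $\pa_0$, and derive conditions on $Q$ which do not involve $Z$.

\subsection{The solitons}

Fix $\h$, a root $\al$, and an $\mathfrak{sl}_2$-triple $e_\al,\check\al,f_\al$. Let $S^\circ\in X_m$ be $\h$-valued, and let $\la\neq\mu$ be two zeros of $\al(S^\circ)$ in $\C^\times$. Put
$$
M^\circ=M_0(t;S^\circ),\qquad\om=\al(M^\circ(\la)),\qquad\om'=\al(M^\circ(\mu)).
$$
Let $a,a'$ be coordinates on a plane, and $\xi=-aa'/(\la-\mu)^2$. In the group $SL_2$ of the root $\al$, consider
\begin{equation}\label{dress}
g=1+\frac1{1-\xi}\begin{pmatrix}\dfrac{(\la-\mu)\xi}{t-\mu}&\dfrac{a}{t-\la}\\[3mm]\dfrac{a'}{t-\mu}&\dfrac{(\mu-\la)\xi}{t-\la}\end{pmatrix}.
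\end{equation}
A direct check shows that $\det g=1$, that $g\exp(-ae_\al/(t-\la))$ is regular at $\la$, and that $g\exp(-a'f_\al/(t-\mu))$ is regular at $\mu$.

\begin{lem}\label{sol}
The point $S=\Ad_gS^\circ$ lies in $X_m$. The map $(a,a')\mapsto S$ takes the vector field $\dot a=\om a$, $\dot a'=-\om'a'$ to $\pa_0$, and
$$
M_0(t;S)=\dot gg^{-1}+\Ad_gM^\circ .
$$
\end{lem}

\begin{proof}
Put $\gamma=\exp(ae_\al/(t-\la))$. Then
$$
\Ad_\gamma S^\circ=S^\circ-\frac{a\,\al(S^\circ)}{t-\la}e_\al,\qquad
\dot\gamma\gamma^{-1}+\Ad_\gamma M^\circ=M^\circ+\frac{a(\om-\al(M^\circ))}{t-\la}e_\al .
$$
Both are regular at $\la$, and the same computation applies at $\mu$. So $S\in X_m$, and $N=\dot gg^{-1}+\Ad_gM^\circ$ is a polynomial in $t$. At infinity $N=t^kS+O(t^{-1})$, so $N=M_0(t;S)$. Finally, $\dot S=[N,S]$.
\end{proof}

\subsection{The resonance conditions}

We write $Q_\h$ and $Q_\be$ for the components of $Q$ in the root decomposition.

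\begin{prop}\label{resonance}
Let $Q$ be rationally exact. For every $\h$ and all roots $\al,\be$, the following hold.

{\em (R$_0$)} On $\h$-valued $S$, the polynomial $Q_\be(z;S)$ is divisible by $\be(M_0(z;S))$.

{\em (R$_n$)} Let $n\geq1$ and $\la\neq0,z$. Let $S$ be $\h$-valued, with $\al(S)=(t-\la)\si$ and $\si\in t^{-2}\C[t^{-1}]$. Suppose that $\al(M_0(t;S))$ is not constant in $t$, and that
$$
\be(M_0(z;S))=n\,\al(M_0(\la;S)).
$$
Then the coefficient of $a^n$ vanishes in
$$
\Big(\exp\Big(-\frac{a\ad e_\al}{z-\la}\Big)\,Q(z;S-a\si e_\al)\Big)_\be .
$$
\end{prop}

\begin{proof}
Take $m$ large. The triples $(S^\circ,\la,\mu)$ as above with $\om\neq\om'$ form an irreducible variety $\mathcal P$, which dominates the space of $\h$-valued points of $X_m$. Use $(a,\xi)$ as coordinates on the plane, and write
$$
\big(\Ad_{g(z)}^{-1}Q(z;\Ad_gS^\circ)\big)_\be=\sum_na^nq_n(\xi).
$$
By \eqref{dress} the sum is finite, and each $q_n$ is a polynomial in $1/(1-\xi)$. Its coefficients are regular functions on $\mathcal P\times\C$ away from $z=\la,\mu$.

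At a very general point of $\mathcal P$ we may pull back the solution $Z$ of \eqref{Z} to the plane, since it is regular at $S^\circ$. There $Y^0=\Ad_gS^\circ_{m-1}$. By Lemma \ref{sol}, the $\be$-component of $\Ad_g^{-1}Z$, divided by $z^m\be(S^\circ_{m-1})$, is a solution $\psi\in\C(a,\xi)(\!(z)\!)$ of
$$
\big(\om\,a\pa_a+(\om-\om')\xi\pa_\xi-\be(M^\circ(z))\big)\psi=\sum_na^nq_n .
$$
Expand the coefficients of $\psi$ in Laurent series in $a$ over $\C(\xi)$. The coefficient $\psi_n$ of $a^n$ satisfies
$$
(\om-\om')(\xi\pa_\xi+\kappa)\psi_n=q_n,\qquad\kappa=\frac{n\om-\be(M^\circ(z))}{\om-\om'} .
$$
Multiply this by the binomial series $\xi^{\kappa-1}$ at $\xi=1$. The left-hand side becomes a derivative, so
$$
\Res_{\xi=1}\xi^{\kappa-1}q_n(\xi)\,d\xi=0 .
$$
This residue is a regular function on $\mathcal P\times\C$ away from $z=\la,\mu$. Hence it vanishes at all such points. Where $\kappa=0$, the residue theorem gives
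\begin{equation}\label{inout}
q_n(0)=q_n(\infty).
\end{equation}

At $\xi=0$ we have $g=\exp(ae_\al/(t-\la))$. So $q_n(0)$ is the coefficient which appears in (R$_n$), and $q_0(0)=Q_\be(z;S^\circ)$. At $\xi=\infty$ we have
$$
g=\begin{pmatrix}\tau&0\\ \dfrac{(\la-\mu)^2}{a(t-\mu)}&\tau^{-1}\end{pmatrix},\qquad\tau=\frac{t-\la}{t-\mu}.
$$
So $q_n(\infty)=0$ for $n\geq1$. For $\be=\al$ we also get $q_0(\infty)=\tau(z)^{-2}Q_\al(z;S^\circ)$.

Now $Q$ and $M_0$ involve only finitely many $S_n$, and we are free to change the others. In the situation of (R$_n$), choose a generic $\mu$. Change $\si$ by a term of high order in $t^{-1}$ so that $\si(\mu)=0$, and change $S$ accordingly. We obtain a point of $\mathcal P$ for large $m$, and \eqref{inout} gives (R$_n$).

For (R$_0$), take $\al=\be$ and a generic zero $(z,S)$ of the irreducible polynomial $\be(M_0(z;S))$. Choose generic $\la,\mu$ and make them zeros of $\be(S)$ in the same way. Since $\tau(z)^2\neq1$, equation \eqref{inout} gives $Q_\be(z;S)=0$.
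\end{proof}

For scalar series write $\lan\si,f\ran=\Res\si f$. In the situation of (R$_n$) we have $\lan\si,1\ran=0$, and therefore
\begin{equation}\label{freq}
\al(M_0(z;S))=\lan\si,t^k\ran+(z-\la)\lan\si,j(z,\cdot)\ran,\qquad\al(M_0(\la;S))=\lan\si,t^k\ran .
\end{equation}
The first expression is not constant in $z$ if $\lan\si,t\ran\neq0$. Since $k\geq3$, this inequality holds for generic $\si$ even under the constraint $\lan\si,j(z,\cdot)\ran=0$.

\section{Construction of the Lax operator}\label{lax}

We now show that the resonance conditions remove the obstruction, and construct $L$ by induction on the weight.

\subsection{Vanishing of the obstruction}

\begin{prop}\label{exact}
Let $Q$ be a homogeneous regular map which satisfies {\em (R$_0$), (R$_1$), (R$_2$)}. Suppose also that
\begin{equation}\label{energy}
\Res t^k(S,Q(t;S))=0\quad\text{for every $\h$ and every $\h$-valued }S .
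\end{equation}
Then $Q=D_0\La$ for a homogeneous affine regular map $\La$.
\end{prop}

\begin{proof}
The assumptions are invariant under rescaling $S$. So we may treat the parts of $Q$ of degree $0$, $1$ and $2$ in $S$ separately. The assumptions also hold for any $D_0\La$, so we may subtract such terms. In degree $0$, condition (R$_0$) says that $Q$ lies in every Cartan subalgebra, and so $Q=0$. Let the degree be $1$ or $2$.

\smallskip

{\em Step 1: $Q_\h=0$ on $\h$-valued $S$.} Let $M_0'$ and $j'$ denote the derivatives in the first argument. Take a generic zero $(z,S)$ of the irreducible polynomial $\al(M_0'(z;S))$. Changing a term of high order, we may assume that $\al(S)=(t-z)\si$. By \eqref{freq}, $\lan\si,j(z,\cdot)\ran=\al(M_0'(z;S))=0$. Therefore (R$_1$) applies, with $\be=\al$, to
$$
S^\la=S+\tfrac12(z-\la)\si\check\al
$$
for all $\la\neq0,z$. It says that $\al(Q_\h(z;S^\la))/(z-\la)$ is equal to the $\al$-component of the derivative of $Q$ at $S^\la$ along $\si e_\al$. Letting $\la\to z$, we obtain $\al(Q_\h(z;S))=0$.

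Thus, $\al(M_0')$ divides $\al(Q_\h)$ for each $\al$. We may use $M_0'=S_{k-2}+2zS_{k-3}+\cdots$ as a coordinate in place of $S_{k-2}$. By Lemma \ref{facts},(d),
$$
Q_\h(z;S)=f(z;S)\,M_0'+c(z)\nabla P(M_0'),
$$
where $f$ has degree $0$ or $1$ in $S$, and $P$ is a cubic invariant. The last term is absent in degree $1$, or if there is no cubic invariant.

On a sum of spins, \eqref{energy} reads $\sum_iu_i^k(x_i,Q(u_i;S))=0$. For one spin it gives
$$
f(u;x_u)(x,x)+3c(u)j'(u,u)P(x)=0,\qquad x\in\h .
$$
A non-zero cubic invariant is not divisible by $(x,x)$, since there are no linear invariants. So $c=0$ and $f(u;x_u)=0$. In degree $1$ we are done.

In degree $2$, fix $x\in\h$ with $(x,x)\neq0$, and put $f(u,v)=f(u;x_v)$. Take $S=x_u+sx_v$. The coefficient of $s$ in \eqref{energy} gives
$$
u^kf(u,v)j'(u,u)+v^kf(v,u)j'(v,u)=0 .
$$
If $f\neq0$, then this equation and the one with $u,v$ exchanged imply
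$$
j'(u,u)j'(v,v)=j'(v,u)j'(u,v).
$$
At $v=0$ the left-hand side is $0$, as $k\geq3$, while the right-hand side is $(k-1)u^{2k-4}$. So $f=0$.

\smallskip

{\em Step 2: reduction to the case where $Q=0$ on $\h$-valued $S$.} By Step 1 and (R$_0$), the polynomial $Q(z;x_u)$ is divisible by the square-free polynomial $j(z,u)$. By Step 1 and Lemma \ref{facts},(a), we may write
$$
Q(z;x_u)=-j(z,u)[x,R(z,u;x)],
$$
where $R$ is a polynomial, of degree one less than $Q$ in $x$.

In degree $1$, the quotient in (R$_0$) does not depend on $S$. So the root components of $R$ do not depend on $u$. This holds for every $\h$, hence $R=R(z)$ and $Q=D_0R$.

In degree $2$, define a linear regular map by $\La(z;x_u)=R(z,u;x)$, and subtract $D_0\La$ from $Q$. By \eqref{spinform}, the new $Q$ vanishes on single spins. The quotient in (R$_0$) is then linear in $S$ and vanishes on single spins, so it is zero. Thus, $Q=0$ on $\h$-valued $S$ for every $\h$.

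By Lemma \ref{facts},(c), the symmetric bilinear map associated with $Q$ now has the form
$$
(x_u,y_v)\mapsto\Pi(z;u,v)[x,y],
$$
where $\Pi$ is a polynomial with values in $\End\g$, antisymmetric in $u,v$.

\smallskip

{\em Step 3: $\Pi$ is scalar.} In the situation of (R$_n$) we have
$$
Q(z;S-a\si e_\al)=-aAe_\al,\qquad A=\big\lan\si(u)\si(v),(u-v)\Pi(z;u,v)\big\ran .
$$
The operator $A$ depends only on $z$ and $\si$, which we take to be generic. For $\be\neq\pm\al$, the resonance in (R$_1$) can be arranged by adding to $S_{k-1}$ an element of $\ker\al$. For $\be=-\al$ it can be arranged by the choice of $\la$, by \eqref{freq}. So $Ae_\al\in\C e_\al+h$ for some $h\in\h$. The resonance in (R$_2$) with $\be=\al$ can also be arranged by the choice of $\la$. It gives $[e_\al,Ae_\al]_\al=0$, that is, $\al(h)=0$.

Suppose that $h\neq0$. Choose a root $\gamma$ with $\gamma(h)\neq0$, and replace it by the top of its $\al$-string. Then $\gamma\neq\pm\al$ and $[e_\gamma,e_\al]=0$. So $e_\al$ is also a root vector for the Cartan subalgebra $\exp(\ad e_\gamma)\h$. By what we have just shown,
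$$
h+\gamma(h)e_\gamma=\exp(-\ad e_\gamma)h\in\C e_\al+\h,
$$
which is false. So every root vector, for every Cartan subalgebra, is an eigenvector of $A$. The orbit $G\cdot e_\al$ is connected and spans $\g$, hence $A$ is a scalar. For $\si=\frac1{t-u}-\frac1{t-v}$ we have $A=-2(u-v)\Pi(z;u,v)$. Therefore $\Pi$ is scalar.

\smallskip

{\em Step 4: $\Pi$ is a coboundary.} By (R$_1$) with $\be=\al$, we have $A=0$ whenever $\lan\si,1\ran=\lan\si,j(z,\cdot)\ran=0$. Put $j_u=j(z,u)$ and take
$$
\si=\frac{j_v-j_w}{t-u}+\frac{j_w-j_u}{t-v}+\frac{j_u-j_v}{t-w}.
$$
Let $j[z,u,v]=(j_u-j_v)/(u-v)$. This is the complete symmetric polynomial of degree $k-2$. In terms of $\rho(u,v)=\Pi(z;u,v)/j[z,u,v]$, the equation $A=0$ reads
$$
\rho(u,v)=\rho(u,w)-\rho(v,w).
$$
The denominators on the right are monic in $w$, and the left-hand side does not involve $w$. So $\rho$ is a polynomial. It is antisymmetric, so $2\rho(u,z)=(z-u)R(z,u)$ for a scalar polynomial $R$. Setting $w=z$, we get
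$$
2\Pi(z;u,v)=j[z,u,v]\big((z-u)R(z,u)-(z-v)R(z,v)\big).
$$
On the other hand, let $\La(z;x_u)=R(z,u)x$. By \eqref{spinform}, the value of $D_0\La$ on $x_u+y_v$ is
$$
\big(R(z,u)(j(z,v)-j(u,v))-R(z,v)(j(z,u)-j(u,v))\big)[x,y]=2\Pi(z;u,v)[x,y].
$$
Hence $Q=D_0\La$. Finally, we may replace $\La$ by its component of the appropriate weight.
\end{proof}

\subsection{The centralizer of $H_k$}

\begin{lem}\label{centralizer}
Let $K$ be a Hamiltonian, homogeneous of weight $n>0$, with $\pa_0K=0$. Then $K$ is proportional to $H_{n+1}$.
\end{lem}

\begin{proof}
The linear and quadratic parts of $K$ are conserved separately. If $K(x_u)=(f(u),x)$ is linear, then \eqref{spinform} for two spins gives $(f(u)-f(v),[y,x])=0$. So $f$ is constant, and hence zero.

If $K$ is quadratic, write $K=\frac12\sum(K(u_i,u_l)x_i,x_l)$, where $K(u,v)\in\End\g$ is adjoint to $K(v,u)$. On $x_u+y_v$, the terms of $\pa_0K$ which are quadratic in $x$ give
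$$
[x,(K(u,v)-K(u,u))x]=0 .
$$
By Lemma \ref{facts},(b), the traceless part of $K(u,v)$ does not depend on $v$. By symmetry it does not depend on $u$ either. As $n>0$, it is zero.

So $K(u,v)$ is scalar. For three spins, the equation $\pa_0K=0$ says that the vectors
$$
(1,1,1),\qquad(j(v,w),j(w,u),j(u,v)),\qquad(K(v,w),K(w,u),K(u,v))
$$
are linearly dependent. The first two are independent and orthogonal to $(v-w,w-u,u-v)$. Hence so is the third. Setting $w=0$, we find that $(u-v)K(u,v)$ is proportional to $u^{n+1}-v^{n+1}$.
\end{proof}

\subsection{The induction}

\begin{thm}\label{laxthm}
Let $H$ be admissible, with $\liminf d_n(H)/n=0$. Then there are $\varphi\in t^k+t^{k+1}\C[[t]]$ and an affine map $L:X\to\g\ppart$ with $L_-=S$, such that
$$
\pa L=[M,L],\qquad H=\tfrac12\Res\varphi(L,L).
$$
\end{thm}

\begin{proof}
Suppose that for some $n\geq1$ we have found $L$ and $\varphi$ such that $DL$ has weight $\geq k-2+n$ and $H-\frac12\Res\varphi(L,L)$ has weight $\geq k-1+n$. For $n=1$ we may take $L=S$ and $\varphi=t^k$. Let $Q$ and $K$ be the components of exactly these weights. We have $\pa H=0$ and $\pa(L,L)=2(L,DL)$. In weight $2k-2+n$ this gives
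\begin{equation}\label{cons}
\Res t^k(S,Q)+\pa_0K=0 .
\end{equation}
Since $\pa_0$ vanishes at $\h$-valued points, $Q$ satisfies \eqref{energy}. By Propositions \ref{obstruction}, \ref{resonance} and \ref{exact}, we have $Q=D_0\La$, where $\La$ is an affine regular map of weight $n-1$.

Replace $L$ by $L-\La$. The two estimates still hold, and now $Q=0$. By \eqref{cons} and Lemma \ref{centralizer}, the new $K$ is equal to $cH_{k+n}$ for some $c\in\C$. Replacing $\varphi$ by $\varphi+ct^{k+n}$, we obtain the estimates for $n+1$. The corrections have increasing weights, so we may pass to the limit.
\end{proof}

\section{The classical Yang--Baxter equation}\label{cybe}

In this section we finish the proof of the main theorem and apply it to systems with regular singularities.

\subsection{Proof of Theorem \ref{main}}

Assume (1), and take $L$ and $\varphi$ from Theorem \ref{laxthm}. Let $\w$, $\chi$ and $\Theta$ be attached to $L$ as in Section \ref{gaudin}. We have to show that $\Theta=0$.

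We have $M=\varphi L-\widehat A$, where $A=(\varphi S)_-$. The element $[M,L]=\pa L$ lies in the image of the linear part of $L$, so it is orthogonal to $\w$. Hence
\begin{equation}\label{partial}
\Theta((\varphi S)_-,B;S)=0,\qquad B,S\in X .
\end{equation}
The map $S\mapsto(\varphi S)_-$ is surjective. So the terms of \eqref{partial} which are linear in $S$ give $\Theta(A,B;0)=0$. Thus, $\Theta$ is trilinear.

Suppose that $\Theta\neq0$, and let $\theta$ be its component of lowest total weight in the three arguments. Polarizing \eqref{partial}, we obtain
$$
u^k\theta(x_u,y_v;s_w)+w^k\theta(s_w,y_v;x_u)=0,\qquad x,y,s\in\g .
$$
Therefore $\theta(x_u,y_v;s_w)=w^k\Psi(x_u,y_v,s_w)$, where $\Psi$ changes sign when the first and third spins are exchanged. It is also antisymmetric in the first two spins, so it is totally antisymmetric.

The functions $\frac12\Res(L,L)$ and $\frac12\Res t(L,L)$ are integrals of $H$. Hence so is their bracket. By \eqref{aks}, it follows that the cubic form
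$$
C(S)=\theta(S,(tS)_-;S)
$$
satisfies $\pa_0C=0$. On a sum of three spins $x_u+y_v+s_w$ it is equal to
$$
C(x,y,s)=\Psi(x_u,y_v,s_w)\det\begin{pmatrix}1&u&u^k\\1&v&v^k\\1&w&w^k\end{pmatrix}.
$$
Fix very general $u,v,w$. The terms of $\pa_0C$ which are quadratic in $s$ give
$$
j(u,w)\,C([s,x],y,s)+j(v,w)\,C(x,[s,y],s)=0 .
$$
Take $s$ generic and decompose $x$ and $y$ in eigenvectors of $\ad s$. We see that $C(x,y,s)=0$ if $x$ or $y$ lies in $[s,\g]$. By Lemma \ref{facts},(b), there are linear forms $l,l'$ such that
$$
C(x,y,s)=l(y)(x,s)=l'(x)(y,s).
$$
This forces $C=0$. So $\Psi=0$ and $\theta=0$, which is a contradiction.

Thus, (1) implies (3). By Proposition \ref{easy}, (3) implies (2), and (2) clearly implies (1). \qed

\subsection{Spin systems}

Let $J(u,v)\in\g\otimes\g$ and $B(u)\in\g$ be holomorphic for $u,v$ in a disc $\Delta$ around $0$. Suppose that $J(v,u)=J^{21}(u,v)$, and that $J-j\Omega$ and $B$ vanish at the origin to order at least $k$. For distinct $u_1,\ldots,u_N\in\Delta$, consider the Hamiltonian
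$$
H_{(u_i)}=\frac12\sum_{i,l=1}^N\big(J(u_i,u_l),x_i\otimes x_l\big)+\sum_{i=1}^N(B(u_i),x_i)
$$
on the dual space of $\g^{\oplus N}$.

\begin{cor}\label{spins}
Suppose that, for infinitely many $N$, the Hamiltonian $H_{(u_i)}$ is Liouville integrable by rational functions for all $(u_i)$ in a subset of $\Delta^N$ of positive measure. Then there are a series $\varphi$ and a formal solution $r$ of the classical Yang--Baxter equation \eqref{YB} such that
$$
J(u,v)=-\varphi(v)\,r(u,v)-\varphi(u)\,r^{21}(v,u).
$$
Moreover, $B=\varphi\,c$, where $c\in\g[[t]]$ and $\lan c,\cdot\ran$ is a character of the corresponding subalgebra $\w$.
\end{cor}

\begin{proof}
Put $p=\prod(t-u_i)$. Identify the dual space of $\g\otimes\C[t]/(p)$ with the space of fractions $S=A(t)/p$, where $\deg A<N$. Use as coordinates the first $N$ coefficients of $S$ at infinity. Both the Poisson bracket and the function
$$
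\frac1{2(2\pi i)^2}\oint\!\!\oint\big(J(t,t'),S(t)\otimes S(t')\big)\,dt\,dt'+\frac1{2\pi i}\oint(B,S)\,dt
$$
are holomorphic in $(u_i)\in\Delta^N$. For distinct $u_i$ this function is $H_{(u_i)}$. At the origin it is the restriction to $X_N$ of an admissible Hamiltonian $H$, which does not depend on $N$.

The existence of $Nb$ independent commuting rational integrals of bounded degree is a constructible condition on the coefficients of the bracket and of the Hamiltonian. For some bound it holds on a set of positive measure. So it holds over an algebraic closure $\mathbb K$ of the field of meromorphic functions on $\Delta^N$. We obtain a commutative subfield $K\subset\mathbb K(S_0,\ldots,S_{N-1})$, of transcendence degree $Nb$ over $\mathbb K$, which contains the Hamiltonian.

Choose a valuation of $\mathbb K$ centered at the origin, with residue field $\C$. Extend it to $\mathbb K(S_0,\ldots,S_{N-1})$ by the Gauss rule. The valuation ring is closed under the bracket, and the residue field is $\C(X_N)$. The transcendence degree of an extension of valued fields is at least that of the extension of residue fields. We apply this to $\mathbb K(S_0,\ldots,S_{N-1})$ over $K$, and find that the residue field of $K$ has transcendence degree at least $Nb$ over $\C$. It is commutative and contains $H$. So $d_N(H)=0$.

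By Theorem \ref{main}, $H=\frac12\Res\varphi(L,L)$. In the notation of Section \ref{gaudin}, the linear part of $L$ has the kernel $-r^{21}(u,t)$. Evaluating $H$ on sums of spins gives the two formulas, with $c=L(0)$.
\end{proof}

\begin{remark}
Theorem \ref{main} also applies to quantum systems. Let $H$ be admissible and without linear terms. Suppose that, for infinitely many $m$, it is the symbol of an element of a commutative subalgebra of $U(\g_m)$ whose associated graded algebra has transcendence degree $mb-o(m)$. This associated graded algebra is Poisson commutative. So $H$ is a generalized Gaudin Hamiltonian.
\end{remark}

\end{document}
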